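\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bv}{{\bf v}}
\newcommand{\br}{{\bf r}}
\newcommand{\bk}{{\bf k}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bc}{{\bf c}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\sub}[1]{\medskip\noindent{\em #1}\medskip}
\newenvironment{thm}[1]{\medskip\noindent{\bf Theorem #1.}\ \em}{\medskip}

\begin{document}
\title{{\em A Priori} Estimates for the Sharp Fourier Cutoff:\\
Locality of Energy Transfer Without a Smooth Filter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eyink proved that the subgrid energy flux of a velocity field with H\"older exponent $h$ is $O(\ell^{3h-1})$ and is dominated by local triads, provided that the filter obeys a moment condition. He also showed that both conclusions can fail for the sharp Fourier cutoff. We prove that they hold for the sharp spherical cutoff at all but a small set of wavenumbers, in every individual realization. Only a bound on the third-order structure function is assumed. The absolute value of the spectral flux, averaged over an octave, obeys the local estimate with the same infrared and ultraviolet exponents as for smooth filters. At $h=1/3$ the estimate is exceeded by a factor $\lambda$ on at most a fraction $C\lambda^{-3}$ of the cutoffs, and the cutoffs at which it fails by a power have Hausdorff dimension at most $1/3$. A monotone filter is local at every scale as soon as its squared transfer function is H\"older continuous of some order greater than $h$. Explicit fields show that these exponents are optimal. We also bound the space-local stress and flux for the spherical cutoff, in mean over the cutoff, without the spectral hypothesis of Aluie and Eyink.
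\end{abstract}

\section{Introduction}

The cascade picture of Kolmogorov and Onsager \cite{K41,On} supposes that energy crosses a wavenumber $k$ mainly through triads whose three wavevectors are all of order $k$. Simulations such as \cite{DR} found instead that the strongest single triads have one leg in the energy-containing range. Waleffe \cite{Wa} and Zhou \cite{Zh} argued that these ``sweeping'' triads cancel when they are suitably summed.

Eyink \cite{E94,E96} made this argument rigorous for individual realizations. Let the velocity $\bv$ have H\"older exponent $0<h<1$, and let the filter kernel satisfy
\be \int (|G|+|\nabla G|)(1+|\br|^2)\,d\br<\infty. \label{moment} \ee
Then the subgrid flux at scale $\ell$ is $O(\ell^{3h-1})$. Triads reaching $S$ octaves below or above $1/\ell$ contribute less, by factors $2^{-(1-h)S}$ and $2^{-2hS}$ respectively. Constantin, E and Titi \cite{CET} needed only the Besov class $B^h_{3,\infty}$ for the flux bound. Locality in Besov classes was established in \cite{E05,CCFS,EA}. All of these works use a graded filter.

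The traditional flux is defined differently. If $P_k$ retains the Fourier modes with $|\bk|\le k$, and $\langle\cdot\rangle$ is the space average, it is
\be \Pi(k)=-\langle\nabla P_k\bv:\bv\otimes\bv\rangle. \label{flux} \ee
Two obstacles stand in the way of a local estimate for it. First, Eyink constructed a H\"older field for which sweeping gives $\Pi(k)\sim k^{1-2h}\gg k^{1-3h}$ along a sequence of cutoffs. He concluded in \cite{E96} that the sharp filter is dominated by sweeping in individual realizations. Second, the $P_k$ are not uniformly bounded on $L^3$, by Fefferman's theorem \cite{Fe}. The best locality result that we know for a sharp filter, due to Aluie and Eyink \cite{AE}, avoids both obstacles by assumption. It replaces the sphere by a cube or an octahedron, and it postulates a power-law spectrum in bands of unit width.

We keep the sphere and make no assumption on the spectrum. Our main estimate implies that, for every $\bv\in B^h_{3,\infty}$,
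\be \frac1K\int_K^{2K}|\Pi(k)|\,dk=O(K^{1-3h}), \label{intro} \ee
with the same locality exponents $1-h$ and $2h$ as for smooth filters. The absolute value is inside the integral, so no cancellation between different cutoffs is involved. The uniform average can moreover be replaced by an average over a fractal set of cutoffs. From this we determine how many cutoffs can be dominated by sweeping, and how rough a filter can be and still be local at every scale.

In Section 2 we derive the estimates. In Section 3 we draw their consequences for locality, give examples which show that they are optimal, and compare them with earlier work. Section 4 contains our conclusions. A weighted inequality for the wave equation, on which the Besov estimates rest, is proved in the Appendix.

\section{{\em A Priori} Estimates for the Sharp Cutoff}

\sub{2.1 Setting}

Let $\bv$ be a real, divergence-free field of zero mean on the box $(\R/2\pi\mathbb Z)^3$. Norms $\|\cdot\|_p$ on the box use normalized volume. We write $D=-i\nabla$, and ``spectrum'' for the support of a Fourier transform. Fix a smooth even function $0\le\chi\le1$ which equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. For $N=1,2,4,\dots$ set
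\[ \bv_N=[\chi(|D|/N)-\chi(2|D|/N)]\bv . \]
Then $\bv=\sum_N\bv_N$, and $\bv_N$ has spectrum in $N/2\le|\bk|\le2N$. Our hypothesis is
\be \|\bv_N\|_p\le AN^{-h}\quad\mbox{for all }N,\qquad 0<h<1. \label{besov} \ee
Except in Section 2.4, $p$ is $3$ or $\infty$. For $p=\infty$ this is H\"older continuity. For $p=3$ it is the weaker condition that the absolute third-order structure function be $O(\ell^{3h})$. Constants $C,c>0$ may depend on the exponents, but not on the field or on any wavenumber.

We need one result from harmonic analysis. Let $\beta_*$ be the infimum of the $\beta>0$ such that
\be \Big\|\Big(\frac1T\int_{-T}^T|e^{it|D|}f|^2dt\Big)^{1/2}\Big\|_{L^3(\R^3)}\le CT^\beta\|f\|_{L^3(\R^3)} \label{wave} \ee
for all $T\ge1$ and all Schwartz $f$ with spectrum in $1/4\le|\xi|\le8$. Lee, Rogers and Seeger \cite{LRS} proved that on $\R^3$
\[ \Big\|\Big(\int_{-1}^1|e^{it|D|}f|^2dt\Big)^{1/2}\Big\|_{10/3}\le C\|(1+|D|^2)^{\sigma/2}f\|_{10/3},\qquad \sigma>\tfrac1{10}. \]
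Rescaling, and interpolating with the trivial $L^2$ bound, gives $\beta_*\le\frac56\cdot\frac1{10}=\frac1{12}$. We define
\be \gamma_\infty=0,\qquad \gamma_3=4\beta_*\le\tfrac13. \label{gamma} \ee

The recent preprint \cite{OA} gives
$\|e^{it|D|}f\|_{L^3(\R^3\times[1,2])}\le C\|(1+|D|^2)^{\sigma/2}f\|_3$ for every $\sigma>0$. Rescaling, summing over dyadic time intervals and using H\"older's inequality in $t$ turns this into $\gamma_3=0$. Our proofs do not use that preprint. Its effect is to remove every restriction involving $\gamma_p$ from the statements below.

We shall also use an even function $\omega$ on $\R^3$, comparable to $(1+|x|)^{-10}$, with spectrum in the unit ball. One is obtained by convolving $(1+|x|)^{-10}$ with a nonnegative band-limited Schwartz function. Put $\omega_Q(x)=Q^3\omega(Qx)$. Suppose that a symbol $\sigma(\xi)$ is supported in a ball of radius $CQ$ and has bounded derivatives of all orders as a function of $\xi/Q$. Then its kernel is $O(\omega_Q)$, so that
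\be |\sigma(D)f|\le C\omega_Q*|f|,\qquad |\sigma(D)f|^2\le C\omega_Q*|f|^2. \label{kernel} \ee

\sub{2.2 The Energy in Thin Shells}

The cutoff will range over an octave $[K,2K]$. For $0<\alpha\le1$ we call a measure $\mu$ on this octave {\em $\alpha$-regular} if
\be \mu(I)\le(|I|/K)^\alpha\quad\mbox{for every interval }I. \label{frost} \ee
The uniform measure $dk/K$ is $1$-regular.

For a weight $w\ge0$ write $[f]_w=\langle w|f|^2\rangle^{1/2}$, so that $[f]_w\le\|w\|_p^{1/2}\|f\|_p$. Let $0<Q\le K/8$. We call $w$ a {\em $Q$-weight} if its spectrum lies in $|\bk|\le Q$. When $Q=K/8$ we allow every $w\ge0$. Fix $\gamma$ with $\gamma_p<\gamma<1$. The key inequality is
\be \frac1T\int_{-T}^T[e^{it|D|}f]_w^2\,dt\le C(QT)^\gamma\|w\|_p\|f\|_p^2, \label{key} \ee
valid for $Q$-weights $w$, times $T\ge1/Q$, and $f$ with spectrum in $K/2\le|\bk|\le4K$. For $p=\infty$ it follows from Parseval's identity. For $p=3$ it is proved in the Appendix. A direct use of Eq.(\ref{wave}) would lose a power of $KT$. Losing only a power of $QT$ is what preserves the exact infrared exponent.

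Let $\phi$ be smooth and supported in $[-2,2]$. For $0<\Delta\le Q$ put $\phi_k=\phi((|D|-k)/\Delta)$. Cover $[K,2K]$ by the intervals $I=[K+j\Delta,K+(j+1)\Delta]$ with $0\le j<K/\Delta$. We claim that, for every $f\in L^p$,
\be \sum_I\sup_{k\in I}\,[\phi_kf]_w^2\le C(Q/\Delta)^\gamma\|w\|_p\|f\|_p^2. \label{shell} \ee
The symbols that occur are supported in $3K/4\le|\bk|\le5K/2$. After applying a smooth cutoff we may therefore assume that $f$ has spectrum in $K/2\le|\bk|\le4K$. Fourier inversion gives
$\phi_kf=\frac{\Delta}{2\pi}\int\widehat\phi(\Delta t)e^{-itk}e^{it|D|}f\,dt$, and Plancherel's identity in $k$ gives
\[ \frac1\Delta\int_\R[\phi_kf]_w^2\,dk=\frac\Delta{2\pi}\int_\R|\widehat\phi(\Delta t)|^2\,[e^{it|D|}f]_w^2\,dt . \]
Apply Eq.(\ref{key}) with $T=2^j/\Delta$, $j\ge0$. Since $\widehat\phi$ decays rapidly, this integral is bounded by the right side of Eq.(\ref{shell}). The same is true with $\phi'$ in place of $\phi$. The claim then follows from
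$\sup_I|F|^2\le\frac2\Delta\int_I|F|^2+2\Delta\int_I|\partial_kF|^2$.

Now let $\mu$ be $\alpha$-regular. Each $I$ has mass at most $(\Delta/K)^\alpha$, and $\ell^2\subset\ell^r$ for $r\ge2$. Hence
\be \big\|[\phi_kf]_w\big\|_{L^r(\mu)}\le C(\Delta/K)^{\alpha/r}(Q/\Delta)^{\gamma/2}\|w\|_p^{1/2}\|f\|_p,\qquad 2\le r\le\infty. \label{shellr} \ee
In particular the shell operator $H_k=\chi((|D|-k)/Q)$ satisfies
\be \big\|[H_kf]_w\big\|_{L^r(\mu)}\le C(Q/K)^{\alpha/r}\|w\|_p^{1/2}\|f\|_p,\qquad 2\le r\le\infty. \label{H} \ee

To insert the sharp cutoff, let $\psi(u)=\chi(u)-\chi(2u)$ for $u<0$ and $\psi(u)=0$ otherwise. This function is smooth, and
\be P_kH_k=\sum_{j\ge0}\psi\big(2^j(|D|-k)/Q\big) \label{dec} \ee
unless $k$ is the length of a lattice vector. Those $k$ form a $\mu$-null set. Summing Eq.(\ref{shellr}) over $\Delta=2^{-j}Q$ gives
\be \big\|[P_kH_kf]_w\big\|_{L^r(\mu)}\le C(Q/K)^{\alpha/r}\|w\|_p^{1/2}\|f\|_p,\qquad 2\le r<2\alpha/\gamma. \label{PH} \ee
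Finally take $Q=K/8$. Then $P_k(1-H_k)$ is bounded on $L^p$ uniformly in $k$, by Eq.(\ref{kernel}). Thus, for {\em every} weight $w\ge0$,
\be \big\|[P_kf]_w\big\|_{L^r(\mu)}\le C\|w\|_p^{1/2}\|f\|_p,\qquad 2\le r<2\alpha/\gamma. \label{P} \ee

\sub{2.3 The Main Estimate}

Let $T_k(\ba,\bb,\bc)=\langle P_k\bc\cdot(\ba\cdot\nabla)\bb\rangle$. For dyadic $L\le M\le N$, let $\Pi_{LMN}(k)$ be the sum of $T_k$ over the distinct orderings of the bands $\bv_L,\bv_M,\bv_N$. Since $P_k$ has finite rank and $\sum\bv_N$ converges in $L^2$,
\[ \Pi(k)=\lim_{J\to\infty}\sum_{L\le M\le N\le J}\Pi_{LMN}(k). \]
For $k\in[K,2K]$ the term $\Pi_{LMN}(k)$ vanishes unless
\be L\le4K,\qquad N>K/2,\qquad M\ge N/8. \label{select} \ee
Indeed, if $L>4K$ then $P_k$ annihilates all three bands. If $N\le K/2$ then it fixes all three, and the terms cancel by detailed conservation,
$\langle\bc\cdot(\ba\cdot\nabla)\bb\rangle=-\langle\bb\cdot(\ba\cdot\nabla)\bc\rangle$.
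The third condition follows from the triangle inequality $N/2\le2L+2M$.

Our basic bound on a triad of bands is
\be \|\Pi_{LMN}\|_{L^q(\mu)}\le CK\,(L/K)^{\alpha/q}\,\|\bv_L\|_p\|\bv_M\|_p\|\bv_N\|_p . \label{triad} \ee
It holds for $\alpha$-regular $\mu$ with $\alpha>\gamma_p$, and for $1\le q<2\alpha/\gamma_p$, where $2\alpha/0=\infty$.

To prove it, choose $\gamma>\gamma_p$ with $\gamma<\alpha$ and $q<2\alpha/\gamma$. Put $r_1=\max(2,q)$ and $1/r_2=1/q-1/r_1$. Then $2\le r_1<2\alpha/\gamma$ and $2\le r_2\le\infty$.

Suppose first that $L>K/16$. For any ordering of the bands, integration by parts gives
\[ |T_k(\ba,\bb,\bc)|\le[\bb]_w\,[P_k\nabla\bc]_w,\qquad w=|\ba|. \]
This vanishes unless $\bc$ is a band of index at most $4K$, in which case $\|\nabla\bc\|_p\le CK\|\bc\|_p$. Eq.(\ref{P}) with $r=r_1$ then gives Eq.(\ref{triad}).

Suppose next that $L\le K/16$. Then $M>L$ by Eq.(\ref{select}). Write $\ba=\bv_L$, so that $P_k\ba=\ba$, and let $\bb,\bc$ be the other two bands in either order. The terms in which $\ba$ is not the advecting field are
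\[ T_k(\bb,\ba,\bc)+T_k(\bb,\bc,\ba)=\langle(P_k\bc-\bc)\cdot(\bb\cdot\nabla)\ba\rangle . \]
Apply Eq.(\ref{P}) with $w=|\nabla\ba|$. These terms have $L^q(\mu)$ norm at most $CL\|\ba\|_p\|\bb\|_p\|\bc\|_p$, and $L\le K(L/K)^{\alpha/q}$.

There remains the sweeping term, which is halved if $M=N$:
\be T_k(\ba,\bb,\bc)+T_k(\ba,\bc,\bb)=\langle P_k\bc\cdot(\ba\cdot\nabla)\bb\rangle-\langle\bc\cdot(\ba\cdot\nabla)P_k\bb\rangle. \label{sweep} \ee
Put $Q=2L$. A mode of $\bb$ and a mode of $\bc$ contribute here only if they lie on opposite sides of the sphere $|\bk|=k$, and their lengths differ by at most $Q$. We may therefore replace $\bb,\bc$ by $H_k\bb,H_k\bc$, a restriction also exploited in \cite{AE}. In particular the term vanishes unless $N\le5K$. By Eq.(\ref{kernel}), $w=C\omega_Q*|\ba|$ is a $Q$-weight with $w\ge|\ba|$ and $\|w\|_p\le C\|\ba\|_p$. So Eq.(\ref{sweep}) is bounded in absolute value by
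\[ [P_kH_k\bc]_w\,[H_k\nabla\bb]_w+[P_kH_k\nabla\bb]_w\,[H_k\bc]_w . \]
Use Eq.(\ref{PH}) with $r_1$ and Eq.(\ref{H}) with $r_2$. The product of the two gains is $(Q/K)^{\alpha/q}$, and the gradient costs a factor $K$. This completes the proof of Eq.(\ref{triad}).

We now sum. Define
\[ \Pi^*=\sum|\Pi_{LMN}|,\qquad \Pi^{<k_-}=\sum_{L\le k_-}|\Pi_{LMN}|,\qquad \Pi^{>k_+}=\sum_{N\ge k_+}|\Pi_{LMN}| . \]
Thus $|\Pi|\le\Pi^*$, and the other two sums bound the infrared and ultraviolet contributions. By Eqs.(\ref{besov}) and (\ref{select}), the sum of $\|\bv_M\|_p\|\bv_N\|_p$ over the allowed pairs with $N\ge k_+$ is at most $CA^2\max(K,k_+)^{-2h}$. Hence $F_L=\sum_{M,N}|\Pi_{LMN}|$ satisfies
\be \|F_L\|_{L^q(\mu)}\le CA^3K^{1-3h}(L/K)^{\alpha/q-h}, \label{FL} \ee
with an extra factor $(K/k_+)^{2h}$ if only $N\ge k_+$ are kept. For $q=1$ and $\alpha>h$ the sum over $L\le4K$ is geometric. We obtain our main result.

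\begin{thm}{1}
Let $\bv$ satisfy Eq.(\ref{besov}) with $p=3$ or $p=\infty$, and let $\max(h,\gamma_p)<\alpha\le1$. For every $\alpha$-regular measure $\mu$ on $[K,2K]$ and all $k_\pm>0$,
\begin{align}
\int\Pi^*\,d\mu&\le CA^3K^{1-3h},\label{main}\\
\int\Pi^{<k_-}\,d\mu&\le CA^3K^{1-3h}(k_-/K)^{\alpha-h},\label{IR}\\
\int\Pi^{>k_+}\,d\mu&\le CA^3K^{1-3h}(K/k_+)^{2h}.\label{UV}
\end{align}
\end{thm}

The choice $\alpha=1$ is allowed for every $0<h<1$ and gives Eq.(\ref{intro}). Since $\gamma_3\le1/3$, every $\alpha>h$ is allowed in the Onsager class $p=3$, $h=1/3$.

\sub{2.4 The Space-Local Stress and Flux}

The same tools apply before the space average is taken. Define
\[ \tau_k(\ba,\bb)=P_k(\ba\otimes\bb)-P_k\ba\otimes P_k\bb,\qquad \Pi_k(\br)=-\nabla P_k\bv:\tau_k(\bv,\bv), \]
so that $\langle\Pi_k\rangle=\Pi(k)$. For a family $F_k$ write $\tn{F_k}_r^r=\frac1K\int_K^{2K}\langle|F_k|^r\rangle\,dk$.

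\begin{thm}{2}
Let $\bv$ satisfy Eq.(\ref{besov}) with $p=4$ and $0<h<1/2$. Then
\be \tn{\tau_k(\bv,\bv)}_{3/2}\le CA^2K^{-2h},\qquad \tn{\Pi_k}_1\le CA^3K^{1-3h}. \label{local} \ee
The terms containing a band below $2^{-S}K$ obey these bounds with an extra factor $2^{-(1/2-h)S}$. Those containing a band above $2^SK$ obey them with an extra factor $2^{-2hS}$.
\end{thm}

For the proof we use Section 2.2 with $p=3$, $\gamma=1/2$ and $\mu=dk/K$. Take $Q=K/8$ in Eq.(\ref{shell}), so that $w$ is arbitrary. By duality, for any points $k_I\in I$,
\[ \sum_I\|\phi_{k_I}f\|_3^3\le\Big\|\sum_I|\phi_{k_I}f|^2\Big\|_{3/2}^{3/2}\le C(K/\Delta)^{3/4}\|f\|_3^3 . \]
Hence $\tn{\phi_kf}_3\le C(\Delta/K)^{1/12}\|f\|_3$. Summing Eq.(\ref{dec}) and adding the smooth part of $P_k$ gives $\tn{P_kf}_3\le C\|f\|_3$. It follows that
\be \tn{\nabla P_k\bv_N}_3\le CAN^{1-h},\qquad \tn{\tau_k(\ba,\bb)}_{3/2}\le C\|\ba\|_4\|\bb\|_4 . \label{crude} \ee
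In the second bound the term $P_k(\ba\otimes\bb)$ is estimated in $L^2$.

If $\ba=\bv_L$ with $Q=2L\le K/8$, the second bound improves by a factor $(Q/K)^{1/2}$. Modes of $\bb$ farther than $Q$ from the sphere do not contribute, so
\[ \tau_k(\ba,\bb)=P_k(\ba\otimes H_k\bb)-\ba\otimes P_kH_k\bb . \]
With $w=C\omega_Q*|\ba|$ as before, the last term has $L^{3/2}$ norm at most $\|w\|_3^{1/2}[P_kH_k\bb]_w$. Eq.(\ref{PH}) with $r=2$ gives the stated gain.

For the first term, split $\bb=\sum\bb_\theta$ into Fourier cubes of size $Q$, as in Eqs.(\ref{cube1}) and (\ref{cube2}) of the Appendix. By Eq.(\ref{kernel}), $|H_k\bb_\theta|^2\le C\omega_Q*|\bb_\theta|^2$. Also $H_k\bb_\theta$ vanishes unless $k$ lies in an interval of length $CQ$. Since $|\ba|^2$ has spectrum in $|\bk|\le2Q$,
\[ \tn{\ba\otimes H_k\bb}_2^2\le C\frac QK\big\langle|\ba|^2\;\omega_Q*\omega_Q*|\bb|^2\big\rangle\le C\frac QK\|\ba\|_4^2\|\bb\|_4^2 . \]

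We have shown that, for $L\le M$,
\[ \tn{\tau_k(\bv_L,\bv_M)}_{3/2}\le CA^2\min(1,L/K)^{1/2}L^{-h}M^{-h}. \]
This term vanishes unless $M>K/4$. If $M\ge8K$ it also vanishes unless $L\ge M/8$. Summing over $L$ and $M$ gives the assertions on the stress. Those on the flux follow from H\"older's inequality and the first bound in Eq.(\ref{crude}), summed over $N\le4K$.

\section{Locality of Energy Transfer}

\sub{3.1 The Exceptional Cutoffs}

Theorem 1 already shows that sweeping is rare. Take $h=1/3$ and $\alpha=1$. By Chebyshev's inequality, the triads with a band below $k_-$ contribute more than $\epsilon A^3$ on at most a fraction $C\epsilon^{-1}(k_-/K)^{2/3}$ of the octave. We can be more precise. For $\eta>0$ let
\[ E_\eta=\Big\{\kappa\in[1,2]:\ \limsup_{n\to\infty}\,2^{-n(1-3h+\eta)}|\Pi(2^n\kappa)|>0\Big\}. \]
This is the set of cutoff sequences along which the local estimate fails by the power $\eta$.

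\begin{thm}{3}
Let $\bv$ satisfy Eq.(\ref{besov}) with $p=3$ or $p=\infty$. If $h>\gamma_p/2$, then for all $\lambda>0$
\be \big|\{k\in[K,2K]:\Pi^*(k)>\lambda A^3K^{1-3h}\}\big|\le CK\lambda^{-1/h}. \label{tail} \ee
For every $0<h<1$ the Hausdorff dimension of $E_\eta$ satisfies
\be \dim E_\eta\le\max(h-\eta,\gamma_p). \label{dim} \ee
\end{thm}

To prove Eq.(\ref{tail}), use Eq.(\ref{FL}) with $\mu=dk/K$ and measure the flux in units of $A^3K^{1-3h}$. Put $\delta=\lambda^{-1/h}$ and choose $q$ with $1/h<q<2/\gamma_p$. Then
\[ \Big\|\sum_{L\le\delta K}F_L\Big\|_{L^1(\mu)}\le C\delta^{1-h},\qquad \Big\|\sum_{L>\delta K}F_L\Big\|_{L^q(\mu)}\le C\delta^{1/q-h}. \]
By Chebyshev's inequality, each sum exceeds $\lambda/2=\delta^{-h}/2$ on a set of $\mu$-measure at most $C\delta$.

Suppose that Eq.(\ref{dim}) fails, and choose $\alpha$ strictly between its two sides. By Frostman's lemma \cite[Theorem 8.8]{Ma}, the Borel set $E_\eta$ carries a nonzero measure $\nu$ with $\nu(I)\le|I|^\alpha$. Its dilate by $2^n$ is $\alpha$-regular. Summing Eq.(\ref{FL}) with $q=1$ over $1\le L\le2^{n+2}$ gives
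\[ \int|\Pi(2^n\kappa)|\,d\nu(\kappa)\le CA^3(n+1)\,2^{n(1-3h)}\,2^{n\max(h-\alpha,0)}. \]
Since $h-\alpha<\eta$, the series $\sum_n2^{-n(1-3h+\eta)}|\Pi(2^n\kappa)|$ converges for $\nu$-almost every $\kappa$. This contradicts the definition of $E_\eta$.

\sub{3.2 Which Filters Are Local at Every Scale?}

Let $G$ be spherically symmetric and put $m(\kappa)=|\widehat G(\kappa)|^2$. Assume that $m$ is continuous, is locally of bounded variation on $(0,\infty)$, and tends to zero at infinity. As noted in \cite{E96}, the space-averaged subgrid flux is a superposition of sharp fluxes:
\be \Pi_\ell=-\int_0^\infty\Pi(\kappa/\ell)\,dm(\kappa). \label{super} \ee
For trigonometric polynomials this is summation by parts, and we take it as the definition in general. Let $B_j$ be the least constant such that the variation of $m$ on every subinterval $I$ of $[2^j,2^{j+1}]$ is at most $B_j(2^{-j}|I|)^\alpha$.

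\begin{thm}{4}
Let $p=3$ or $p=\infty$, let $\max(h,\gamma_p)<\alpha\le1$, and suppose that
\be \sum_{j\in\mathbb Z}B_j\big(2^{(1-h)j}+2^{(1-2h-\alpha)j}\big)<\infty. \label{filter} \ee
Then every field obeying Eq.(\ref{besov}) has $|\Pi_\ell|\le C_GA^3\ell^{3h-1}$ for all $\ell$. The triads with a band below $2^{-S}/\ell$, or above $2^S/\ell$, obey this bound with an extra factor $2^{-(\alpha-h)S}$, or $2^{-2hS}$, respectively.

Conversely, suppose that $m$ is nonincreasing and that $\Pi_\ell=O(\ell^{3h-1})$ as $\ell\to0$ for every divergence-free field of H\"older class $h$. Then $m$ is locally H\"older continuous of order $h$ on $(0,\infty)$.
\end{thm}

For the first part, apply Theorem 1 on each octave with $K=2^j/\ell$ and $k_\pm=2^{\pm S}/\ell$, taking for $\mu$ the dilate of $|dm|/B_j$. The three estimates produce the factors $2^{(1-3h)j}$, $2^{(1-2h-\alpha)j}$ and $2^{(1-h)j}$. The first lies between the other two, so Eq.(\ref{filter}) lets us sum over $j$. The converse is proved in Section 3.3.

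Every spherically symmetric filter obeying Eq.(\ref{moment}) is included. For such a filter $\widehat G$ is $C^2$, and $\kappa\widehat G$ and $\kappa\widehat G'$ are bounded. Hence $|m'|\le C\min(\kappa,\kappa^{-2})$, which gives Eq.(\ref{filter}) with $\alpha=1$.

The new class is much larger. It contains the Bochner--Riesz filters $\widehat G(\kappa)=(1-\kappa^2)_+^{\alpha/2}$, whose kernels decay like $|\br|^{-2-\alpha/2}$ and are not even integrable. In the Onsager class these filters are local at every scale if $\alpha>1/3$, and they can fail to be so if $\alpha<1/3$.

\sub{3.3 Examples: The Exponents Are Optimal}

Our examples are modelled on Example 1 of \cite{E94}. Take $\bv=(0,U(x),\theta(x,y))$. This field is divergence-free, and
\[ \Pi(k)=\langle(P_k\theta)\,U\,\partial_y\theta\rangle . \]
Let $U=-\sum_QQ^{-h}\sin Qx$, summed over $Q=1,2,4,\dots$, which is of H\"older class $h$. For positive integers $j,\Lambda$ and a dyadic $Q$, let
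\be \theta=B\,[\cos(jx+\Lambda y)+\cos((j+Q)x+\Lambda y)]. \label{pair} \ee
The flux vanishes unless the sphere separates the two modes. When it does, the average over $y$ of $(P_k\theta)\partial_y\theta$ is $-\frac12B^2\Lambda\sin Qx$. Therefore
\be \Pi(k)=\tfrac14B^2\Lambda Q^{-h}\quad\mbox{for}\quad j^2+\Lambda^2\le k^2<(j+Q)^2+\Lambda^2. \label{exact} \ee
Pairs with different $\Lambda$ do not interact, so their fluxes add.

{\em Infrared exponent and tail.} Let $K\ge2$ be dyadic, and let $I\subset[K,2K]$ be an interval with $|I|\ge1$. Take $B=K^{-h}$, $\Lambda=K/2$ and $3|I|\le Q<6|I|$. Let $j$ be the largest integer with $\sqrt{j^2+\Lambda^2}\le\inf I$. Since $j\ge\Lambda$, each further unit step in $j$ increases this radius by at least $1/\sqrt2$. Thus the range in Eq.(\ref{exact}) contains $I$. The H\"older norm of $\bv$ is bounded independently of $K$ and $I$, and
\be \Pi^{<Q}(k)\ge\Pi(k)\ge cK^{1-3h}(K/|I|)^h\quad\mbox{for all }k\in I. \label{lower} \ee
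This attains Eq.(\ref{tail}) for $c\le\lambda\le cK^h$. It also attains Eq.(\ref{IR}) if $\mu$ is uniform on $I$ with total mass $(|I|/K)^\alpha$.

{\em The converse in Theorem 4.} Suppose that $m$ is not locally H\"older of order $h$. Then there are intervals $J_n=[x_n,y_n]$, in a compact subset of $(0,\infty)$, with $|J_n|\to0$ and
\[ (m(x_n)-m(y_n))\,|J_n|^{-h}\to\infty . \]
Choose increasing dyadic $K_n$ and put $\ell_n=x_n/K_n$. If the $K_n$ grow fast enough, then for large $n$ the interval $I_n=J_n/\ell_n$ lies in $[K_n,2K_n]$ and has length at least $1$. Let $\theta$ be the sum of the corresponding pairs. This lacunary sum is of H\"older class $h$, and $\Pi\ge0$ everywhere. Eqs.(\ref{super}) and (\ref{lower}) give
\[ \ell_n^{1-3h}\Pi_{\ell_n}\ge c\,(m(x_n)-m(y_n))\,|J_n|^{-h}\to\infty . \]

{\em Dimension.} Now take $U=-\sin x$ and $0<\eta<h$. Let $\epsilon_i=\pm1$ be the Rudin--Shapiro signs, for which $|\sum_{i<J}\epsilon_ie^{\sqrt{-1}\,ix}|\le C\sqrt J$ for all $J$ and $x$ \cite{Ru}. For large dyadic $K$ put $d=\lceil3K^{1-h+\eta}\rceil$, $J=\lfloor K/2d\rfloor$ and $j_i=K+id$. Define
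\[ \theta_K=K^{-h}J^{-1/2}\sum_{0\le i<J}\epsilon_i\,[\cos(j_ix+Ky)+\cos((j_i+1)x+Ky)] . \]
Then $\|\theta_K\|_\infty\le CK^{-h}$. Since $d\ge3$, the mode $U$ does not couple different pairs. By Eq.(\ref{exact}),
\[ \Pi(\kappa K)\ge cK^{1-3h+\eta}\quad\mbox{whenever}\quad \sqrt{\kappa^2-1}\in[j_i/K,(j_i+\tfrac12)/K]\ \mbox{ for some }i . \]
These are about $K^{h-\eta}$ equally spaced intervals of length $1/2K$, spread over $[1,3/2]$.

Let $\theta=\sum_n\theta_{K_n}$ with $K_n$ increasing very rapidly. The intersection over $n$ of these unions of intervals has dimension at least $h-\eta$, by the standard Cantor set bound \cite[Example 4.6]{Fa}. The map $\kappa\mapsto\sqrt{\kappa^2-1}$ is bi-Lipschitz on the relevant range. So this H\"older field has $\dim E_\eta\ge h-\eta$, and equality holds by Eq.(\ref{dim}).

{\em The exponent $1/2$ in Theorem 2.} Keep $U=-\sin x$, and for large dyadic $K$ take
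\[ \theta=K^{-h-1/2}\sum_{j=0}^{2K}\epsilon_j\cos\Phi_j,\qquad \Phi_j=jx+Ky/2 . \]
The H\"older norm is again bounded. For $k\in[K,2K]$ let $j$ label the last mode retained by $P_k$. Direct calculation gives
\[ \Pi_k(\br)=-\tfrac12K^{-h-1/2}\,(\partial_yP_k\theta)\,(\epsilon_j\sin\Phi_{j+1}+\epsilon_{j+1}\sin\Phi_j). \]
The $L^2$ and $L^\infty$ norms of $\partial_yP_k\theta$ are both of order $K^{1-h}$. Its modulus therefore exceeds $cK^{1-h}$ on a fixed fraction of the box. The last factor is twice a product of two sinusoids, so it is small only on a set of small volume, uniformly in $K$. Hence
\[ \langle|\Pi_k|\rangle\ge cK^{1-3h}K^{-(1/2-h)}, \]
and all of this flux involves the mode of wavenumber one. The infrared exponent $1/2-h$ is thus attained, and the flux bound in Eq.(\ref{local}) is false for $h>1/2$.

\sub{3.4 Comparison With Earlier Locality Results}

Eyink \cite{E94} bounded the signed octave average of $\Pi(k)$. In \cite{E96} he explained that bound by cancellation between forward and backward transfers at neighbouring cutoffs. Theorem 1 shows that this cancellation is not needed. The sweeping flux at $k$ is controlled by the energy in a thin shell around $k$, and most thin shells hold no more than their share. His counterexample puts the energy of an octave into a few modes next to the chosen cutoff. It is the extreme case $\lambda\sim K^h$ of Eq.(\ref{tail}).

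The idea that sweeping is weak because it involves only a thin shell is that of Aluie and Eyink \cite{AE}, who trace it to Kraichnan's closures and to Verma et al. Their bounds hold at each cutoff, under the two assumptions recalled in Section 1, and they stated the belief that the Euclidean norm should also be admissible. Theorem 2 confirms this in mean over the cutoff and removes the spectral assumption. It does not recover their bounds at each individual cutoff. By Eq.(\ref{lower}), no such statement can follow from regularity alone.

Cheskidov, Constantin, Friedlander and Shvydkoy \cite{CCFS} bound the Littlewood--Paley flux in $B^{1/3}_{3,\infty}$, with a smooth cutoff. Theorem 1 gives locality in the same class for the flux of Eq.(\ref{flux}) itself.

\section{Conclusions}

\sub{4.1 On Locality of Transfer}

A bound on the third-order structure function suffices for the instantaneous spectral flux to be local at most wavenumbers. The estimates involve neither statistics nor the viscosity, so they apply at each instant to any Euler or Navier--Stokes solution obeying Eq.(\ref{besov}). Our examples are likewise fields at one instant. They do not exclude the further cancellation in time or ensemble averages which is expected to give Kraichnan's exponent $4/3$ \cite{Kr}.

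\sub{4.2 On the Choice of Filter}

For the space-averaged flux, the spatial decay of the kernel is not the decisive property. For a monotone filter, what matters near the cutoff is whether $|\widehat G|^2$ is more or less H\"older regular than the velocity. We have not settled the borderline case $\alpha=h$.

For H\"older fields, our results on the space-averaged flux cover all $0<h<1$. For $p=3$, the published bound $\gamma_3\le1/3$ gives the optimal filter threshold for $h\ge1/3$ and the optimal tail for $h>1/6$. The remaining ranges, and the bound $h-\eta$ in Eq.(\ref{dim}) when $0\le h-\eta<1/3$, follow on using the preprint \cite{OA}.

\section*{Appendix: The Wave Inequality With a Slowly Varying Weight}

We prove Eq.(\ref{key}) for $p=3$. The reduction to a maximal function over line segments follows C\'ordoba \cite{Co} and Carbery \cite{Ca}. The use of randomly signed wave packets to bound that maximal function goes back to Fefferman \cite{Fe}.

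Choose $\beta>\beta_*$ with $4\beta=\gamma$. Rescale so that $K=1$, and put $\delta=Q/K$ and $n=\delta T\ge1$. We first work on $\R^3$. Let $f$ be a Schwartz function with spectrum in $1/4\le|\xi|\le8$. Let $0\le w\in L^3$ have spectrum in $|\xi|\le2\delta$, with no restriction when $\delta=1/8$. We show that
\be \frac1T\int_{-T}^T\!\int w\,|e^{it|D|}f|^2\,dx\,dt\le Cn^{4\beta}\|w\|_3\|f\|_3^2. \label{app} \ee

{\em Long times.} If $T\ge\delta^{-2}/100$, then $T\le100n^2$, and Eq.(\ref{app}) follows from Eq.(\ref{wave}) and H\"older's inequality. This case does not use the spectrum of $w$, and it always applies when $\delta=1/8$. From now on $T<\delta^{-2}/100$, which forces $\delta<1/100$.

{\em Short times.} Take $\zeta\in C_c^\infty((-1,1)^3)$ whose integer translates sum to $1$. Put $f_\theta=\zeta(D/\delta-\theta)f$ for $\theta\in\mathbb Z^3$. Then
\be \sum_\theta|f_\theta|^2\le C\omega_\delta*|f|^2. \label{cube1} \ee
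To see this, scale to $\delta=1$. The numbers $f_\theta(x)$ are then, up to a constant, the Fourier coefficients of the $2\pi$-periodization of $y\mapsto\check\zeta(y)f(x-y)$. Parseval's identity and the Cauchy--Schwarz inequality give Eq.(\ref{cube1}).

For any $g$, the integral of $wg_\theta\overline{g_{\theta'}}$ vanishes unless $|\theta-\theta'|_\infty\le4$. Since $w\ge0$,
\be \int w|g|^2\le C\sum_\theta\int w|g_\theta|^2. \label{cube2} \ee
Both inequalities also hold for periodic functions, with space averages in place of integrals.

For $f_\theta\ne0$ let $e_\theta=\theta/|\theta|$. The function $|\xi|-e_\theta\cdot\xi$ vanishes with its gradient at $\delta\theta$. Since $|t|\delta^2\le1$, the symbol $\exp[it(|\xi|-e_\theta\cdot\xi)]$ has bounded derivatives in $\xi/\delta$ on the cube $|\xi-\delta\theta|_\infty\le2\delta$. By Eq.(\ref{kernel}),
\[ |e^{it|D|}f_\theta(x)|^2\le C(\omega_\delta*|f_\theta|^2)(x+te_\theta). \]
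Define
\[ W=\omega_\delta*w,\qquad {\cal M}W(y)=\max_{|e|=1}\frac1T\int_{-T}^TW(y-te)\,dt . \]
By Eqs.(\ref{cube2}) and (\ref{cube1}), the left side of Eq.(\ref{app}) is at most
\[ C\int\sum_\theta|f_\theta|^2\,{\cal M}W\le C\|f\|_3^2\,\|{\cal M}W\|_3 . \]
It remains to prove, for every $w\ge0$, that
\be \|{\cal M}W\|_3\le Cn^{4\beta}\|w\|_3. \label{nik} \ee

{\em The maximal function.} Eq.(\ref{nik}) is invariant under dilations, so we may now take $\delta=1/n$ and $T=n^2$. Then $W$, and hence ${\cal M}W$, changes by at most a constant factor over distances of order $n$. Tile $\R^3$ by cubes of side $n$ with centres $y_j$. Let $e_j$ be a maximizing direction at $y_j$. Take a smooth $\rho\ge0$ of integral $1$ supported in $|u|\le1/10$, and set
\[ g_j(x)=\int\rho(u)\,e^{i(x-y_j)\cdot(e_j+u/n)}\,du . \]
This packet has spectrum in $0.9\le|\xi|\le1.1$, and $|g_j(x)|\le C(1+|x-y_j|/n)^{-10}$.

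In the integral for $e^{it|D|}g_j(x)$, the phase differs from its value at $u=0$ by at most
\[ |x-y_j+te_j|\,|u|/n+|t|\,|u|^2/2n^2 . \]
Hence $|e^{it|D|}g_j(x)|\ge1/2$ when $|t|\le T$ and $|x-y_j+te_j|\le n$. Consequently
\[ \frac1T\int_{-T}^T\!\int W|e^{it|D|}g_j|^2\,dx\,dt\ge cn^3\,{\cal M}W(y_j). \]

Let $b_j\ge0$ be a finitely supported sequence, and let $F=\sum_j\pm b_j^{1/2}g_j$. For every choice of signs, $\|F\|_3^2\le Cn^2\|b\|_{\ell^{3/2}}$. Apply Eq.(\ref{wave}) and H\"older's inequality to $F$, and average over independent signs. The cross terms disappear, leaving
\[ n^3\sum_jb_j\,{\cal M}W(y_j)\le CT^{2\beta}\,\|W\|_3\,n^2\|b\|_{\ell^{3/2}} . \]
By duality, $\big(n^3\sum_j{\cal M}W(y_j)^3\big)^{1/3}\le Cn^{4\beta}\|W\|_3$. The left side is comparable to $\|{\cal M}W\|_3$, and $\|W\|_3\le C\|w\|_3$. This proves Eq.(\ref{nik}), and with it Eq.(\ref{app}).

{\em Passage to the periodic box.} Let $f$ and $w$ be as in Eq.(\ref{key}), rescaled so that $K=1$. Take a nonzero band-limited Schwartz function $\varphi\ge0$. For large $R$, Eq.(\ref{app}) applies to $\varphi(x/R)f$ and $\varphi(x/R)w$. Since $f$ has finitely many modes,
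\[ e^{it|D|}[\varphi(\cdot/R)f]-\varphi(\cdot/R)\,e^{it|D|}f \]
has $L^3(\R^3)$ norm $O(1)$ as $R\to\infty$, uniformly for $|t|\le T$. The main term has norm $O(R)$. For periodic, locally integrable $F$ we have
\[ R^{-3}\int\varphi(x/R)^3F\,dx\to\langle F\rangle\int\varphi^3 . \]
Dividing Eq.(\ref{app}) by $R^3$ and letting $R\to\infty$ gives Eq.(\ref{key}).

\end{document}
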